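\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{\Large Robust Contracts for Search without Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal hires an agent to search over projects, knows only one of them, and maximizes her worst-case payoff. Durandard, Vaidya, and Xu showed that a contract is optimal exactly when it has a minimum debt level and extracts the known project's full surplus. We give a short, self-contained proof that uses neither Weitzman's theorem nor any reservation value. Both directions follow from one inequality, which says that the agent gains nothing from a project on which he only breaks even. The same proof allows the unknown projects to have correlated prizes, joint costs, and order constraints.
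\end{abstract}

%----------------------------------------%
\section{Introduction}
\label{sec:intro}

An investor who pays an expert to look for a good idea rarely knows everywhere he could look. She may have vetted one proposal, while he is free to try others in any order and to stop when it suits him. Which contracts protect her best, whatever those other options turn out to be?

\citet{dvx}, henceforth DVX, answer this question in their Theorem~1. The best guarantee is the surplus of the known project, and a contract attains it if and only if two conditions hold. The principal must keep at least that surplus whenever the agent is paid, and the agent must exactly break even on the known project.

Their proof first solves the agent's search problem, using the index theorem of \citet{weitzman}. It then finds the optimal guarantee by analyzing a debt contract calibrated to the known project's index. A second analysis treats general contracts. Each analysis follows the agent's search and uses the index rule and tie-breaking to determine what he can be holding when he samples or skips the known project.

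We show that the agent's problem need not be solved. Let him search optimally among the \emph{unknown} projects, in whatever way that requires, and turn to the known project only if he would otherwise go unpaid. This strategy plainly gives the principal the desired payoff, and a single inequality shows that it is a best response. The same inequality shows that a free, safe prize with a positive wage displaces the known project, which gives the converse. The index theorem, the indices, and the separate treatment of pure debt all drop out. The only fact we use about search is that a finite-horizon problem with finitely many actions has an optimal strategy.

Because the proof never examines how the unknown projects are searched, it also covers search problems to which Weitzman's rule does not apply. Section~\ref{sec:extension} records this extension.

\paragraph{Related Literature}

The model and the theorem are due to DVX, who build on the worst-case approach of \citet{carroll}. Theirs is the only earlier proof we know. We keep their two test cases for necessity: the known project alone, and the known project together with a free, safe one. Their proof also observes, as a consequence of the index rule, that the agent reaches the known project only when unpaid and may stop there. Our contribution is to construct a best response with this property directly, and to obtain both directions from one inequality.

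That inequality is the case of a zero strike price in Lemma~1 of \citet{kww}, and we include its short proof. We combine it with a standard simulation argument, in which a searcher pretends to open a box. \citet{kww} use their full lemma to prove the optimality of the index rule, and \citet{choi} gives another proof of the rule. Either could be added to the argument of DVX to make it self-contained, but the indices and the case analyses would remain.

Finally, \citet{ezra} and \citet{hoefer} study the computation of contracts for sequential search when the principal knows all the projects. The search problems in our extension have been studied for a single decision maker, with correlated prizes \citep{chawla}, joint costs \citep{berger}, and order constraints \citep{boodaghians}.

%----------------------------------------%
\section{Model}
\label{sec:model}

We use the model of DVX. An agent (``he'') has a finite set of projects $\A=\{a_0,\dots,a_n\}$. Sampling $a_i=(F_i,c_i)$ costs him $c_i\ge0$ and reveals a prize $y_i\ge0$ with distribution $F_i$. Prizes are independent and have finite means. The principal (``she'') knows only that $\A$ contains $\A_0=\{a_0\}$. The known project has positive surplus,
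\[
s_0:=\E[y_0]-c_0>0.
\]
Both parties are risk-neutral, and play proceeds in three stages.
\begin{enumerate}
\item The principal offers a contract, a measurable function $w:\mathbb{R}_+\to\mathbb{R}_+$.
\item The agent samples projects one at a time, each at most once. He may stop at any point and present a prize $y$, which is either a sampled prize or the default prize $0$.
\item The principal pays $w(y)$ and keeps $y-w(y)$.
\end{enumerate}

A strategy $\sigma$ specifies the agent's choices as measurable functions of what he has seen. Writing $I_i$ for the indicator that he samples $a_i$, his expected payoff is
\[
U(\sigma):=\E_\sigma\Big[w(y)-\sum_{i\ge0}c_iI_i\Big].
\]
Let $\Sigma(w,\A)$ be the set of strategies maximizing $U$. When wages have finite means, backward induction shows that it is nonempty.\footnote{\label{fn:bellman}If the agent has sampled the set $S$ and his best available wage is $m$, his value is $J(S,m)=\max\big\{m,\ \max_{i\notin S}\big(\E[J(S\cup\{i\},\max\{m,w(y_i)\})]-c_i\big)\big\}$. It is optimal to choose, in each state, the first of these finitely many options that attains the maximum.} Ties are resolved in the principal's favor, so her payoff from $\A$, her guarantee from $w$, and her optimal guarantee are
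\[
V_P(w\mid\A):=\sup_{\sigma\in\Sigma(w,\A)}\E_\sigma[y-w(y)],\qquad
V_P(w):=\inf_{\A\supseteq\A_0}V_P(w\mid\A),\qquad
V_P:=\sup_wV_P(w).
\]
A contract is \emph{robustly optimal} if $V_P(w)=V_P$.

%----------------------------------------%
\section{Optimal Contracts}
\label{sec:optimal}

\subsection{Agent's Response to a Break-Even Contract}

Suppose the expected wage from the known project equals its cost. Then the agent would lose nothing if that project were made both free and unpaid.

\begin{lemma}
\label{lem:key}
Suppose $\E[w(y_0)]=c_0$. For any strategy $\sigma$, let $D$ be the event that the presented prize does not come from $a_0$. Then
\begin{equation}
\label{eq:key}
U(\sigma)\le\E_\sigma\Big[w(y)\mathbf{1}_D-\sum_{i\ge1}c_iI_i\Big].
\end{equation}
\end{lemma}

\begin{proof}
Wages are nonnegative and presenting $y_0$ requires sampling $a_0$, so $w(y)\le w(y)\mathbf{1}_D+I_0w(y_0)$. Hence $U(\sigma)$ is at most the right side of \eqref{eq:key} plus $\E_\sigma[I_0(w(y_0)-c_0)]$. The agent decides to sample $a_0$ before seeing $y_0$, so $I_0$ is a function of the other prizes and is independent of $y_0$. The extra term is therefore zero.
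\end{proof}

\subsection{Characterization of Optimal Contracts}

We start, as DVX do, with the bound that comes from having no unknown projects.

\begin{observation}
\label{obs:bound}
Every contract has $V_P(w)\le s_0$. Equality requires $w(0)=0$ and $\E[w(y_0)]=c_0$.
\end{observation}

\begin{proof}
Let $\A=\A_0$. The agent's optimal payoff $u$ is at least $w(0)\ge0$ and at least $\E[w(y_0)]-c_0$. Expected total surplus is at most $s_0$, so $V_P(w)\le s_0-u\le s_0$.\footnote{If $u=\infty$, the principal's payoff is $-\infty$, since $y_0$ has a finite mean.} Equality forces $u=0$, hence $w(0)=0$ and $\E[w(y_0)]\le c_0$. If the last inequality were strict, the agent would not sample, and the principal would get $0<s_0$.
\end{proof}

\begin{theorem}[DVX]
\label{thm:main}
The optimal guarantee is $V_P=s_0$. The robustly optimal contracts are exactly those that satisfy both of the following.
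\begin{enumerate}
\item \textbf{Minimum Debt Level (MDL):} $w(y)\le[y-s_0]^+$ for all $y\ge0$.
\item \textbf{Full Surplus Extraction (FSE):} $\E[w(y_0)]=c_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $w\ge0$, MDL is equivalent to
\begin{equation}
\label{eq:mdl}
y-w(y)\ge s_0\quad\text{whenever }w(y)>0.
\end{equation}

\medskip
\noindent\underline{\textbf{Part 1: Sufficiency.}}\quad
Let $w$ satisfy MDL and FSE, and fix $\A\supseteq\A_0$. Since $w(y)\le y$, wages have finite means, and the agent has an optimal strategy $\tau$ for the smaller set $\A\setminus\{a_0\}$. Define a strategy $\sigma^*$ for $\A$:
\begin{quote}
Follow $\tau$. If it is about to present a prize with zero wage, sample $a_0$ and present $y_0$ instead.
\end{quote}
Whether this switch occurs is independent of $y_0$. Given a switch, FSE therefore makes the agent's expected gain $0$ and the principal's expected payoff $s_0$. Without a switch the wage is positive, and she gets at least $s_0$ by \eqref{eq:mdl}. So $U(\sigma^*)=U(\tau)$, and $\sigma^*$ gives the principal at least $s_0$.

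To see that $\sigma^*$ is a best response, take any strategy $\sigma$ for $\A$. For $t\ge0$, let $\sigma_t$ be the strategy for $\A\setminus\{a_0\}$ that imitates $\sigma$, but pretends to draw $t$ when $\sigma$ samples $a_0$, and presents $0$ when $\sigma$ presents that draw. By independence and $w(0)=0$, the right side of \eqref{eq:key}, conditional on $y_0=t$, is $U(\sigma_t)$. Thus
\[
U(\sigma)\le\int U(\sigma_t)\,dF_0(t)\le U(\tau)=U(\sigma^*).
\]
Hence $V_P(w\mid\A)\ge s_0$ for every $\A$, and $w$ is optimal by Observation~\ref{obs:bound}.

Such a contract exists: since $\E[(y_0-s_0)^+]\ge\E[y_0]-s_0=c_0$, the contract $\alpha[y-s_0]^+$ satisfies both conditions for some $\alpha\in[0,1]$. So $V_P=s_0$.

\medskip
\noindent\underline{\textbf{Part 2: Necessity.}}\quad
Let $V_P(w)=s_0$. Observation~\ref{obs:bound} gives FSE and $w(0)=0$. Take any $x$ with $w(x)>0$, and let $\A=\{a_0,a_1\}$, where $a_1$ is free and yields $x$ for sure. Then \eqref{eq:key} reads
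\[
U(\sigma)\le w(x)\cdot\Pr\nolimits_\sigma(\text{the presented prize comes from }a_1).
\]
The agent can secure $w(x)$, so every best response presents $x$ with probability one. Hence $x-w(x)=V_P(w\mid\A)\ge s_0$, which is \eqref{eq:mdl}.
\end{proof}

Each condition has one job. FSE makes the agent willing to keep the known project as a last resort, and gives the principal $s_0$ on average when he uses it. MDL gives her at least $s_0$ when he does not.

The optimality of pure debt (Proposition~1 of DVX) is now a special case. If the debt level $z$ solves $\E[(y_0-z)^+]=c_0$, then $c_0\ge\E[y_0]-z$, so $z\ge s_0$ and the contract $[y-z]^+$ satisfies both conditions.

\subsection{Discussion of Assumptions}

\paragraph{Strategies and tie-breaking.}
DVX describe strategies that depend only on the sampled set and the best available wage, and that present a prize with that wage. The proof is also valid for this smaller class. Its upper bounds hold for all strategies, and if $\tau$ is chosen as in footnote~\ref{fn:bellman}, then $\sigma^*$ belongs to the class. Favorable tie-breaking is used once, to conclude Part~1 from a single best response.

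\paragraph{Regularity.}
Contracts need not be monotone or continuous, and prizes may have atoms or unbounded support. Zero costs, including $c_0=0$, require no separate argument.

\paragraph{Independence.}
The guarantee does require $y_0$ to be independent of the other prizes. Let $y_0$ be $1$ or $5$ with equal probability and let $c_0=1$, so that $s_0=2$. MDL and FSE force $w(0)=w(1)=0$ and $w(5)=2$. Add a free project that yields $1$ when $y_0=5$ and $0$ otherwise. The agent then samples $a_0$ exactly when $y_0=5$, and the principal earns only $3/2$.

%----------------------------------------%
\section{Extension: Interdependent Unknown Projects}
\label{sec:extension}

Dependence \emph{among} the unknown projects is harmless. Enlarge the set of scenarios that the principal considers in three ways. First, $(y_1,\dots,y_n)$ may have any joint distribution with finite means. Second, sampling a set $S$ of unknown projects may cost any amount $C(S)\in\mathbb{R}_+$, with $C(\emptyset)=0$. Third, which unknown projects can be sampled next may depend on which of them have been sampled so far. The known project remains available at any time for an additional cost $c_0$, and $y_0$ remains independent of $(y_1,\dots,y_n)$.

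\begin{proposition}
\label{prop:general}
In the enlarged model, $V_P=s_0$, and the robustly optimal contracts are exactly those satisfying MDL and FSE.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:general}.
\end{proof}

The case for debt-like contracts thus does not depend on the agent following an index rule. It is enough that he can always fall back on the known project and cannot learn about its prize without paying for it.

%----------------------------------------%
\appendix

\section{Proof of Proposition~\ref{prop:general}}
\label{app:general}

Observation~\ref{obs:bound} and Part~2 of the proof of Theorem~\ref{thm:main} use only scenarios from the baseline model, and these remain possible. In Lemma~\ref{lem:key} and Part~1, replace $\sum_{i\ge1}c_iI_i$ by $C(\{i\ge1:I_i=1\})$. The optimal strategy $\tau$ exists by backward induction on full histories, since there are finitely many stages and actions and payoffs are integrable. The strategies $\sigma^*$ and $\sigma_t$ are feasible, because $a_0$ is always available and does not affect access to other projects. Each appeal to independence in Lemma~\ref{lem:key} and Part~1 concerns only $y_0$ and the vector $(y_1,\dots,y_n)$. All steps therefore apply as written. \qed

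%----------------------------------------%
\begin{thebibliography}{99}

\bibitem[Berger et~al.(2023)]{berger}
Berger, B., Ezra, T., Feldman, M., and Fusco, F. (2023).
Pandora's problem with combinatorial cost. arXiv:2303.01078.

\bibitem[Boodaghians et~al.(2020)]{boodaghians}
Boodaghians, S., Fusco, F., Lazos, P., and Leonardi, S. (2020).
Pandora's box problem with order constraints. arXiv:2002.06968.

\bibitem[Carroll(2015)]{carroll}
Carroll, G. (2015).
Robustness and linear contracts. \emph{American Economic Review}, 105(2), 536--563.

\bibitem[Chawla et~al.(2021)]{chawla}
Chawla, S., Gergatsouli, E., McMahan, J., and Tzamos, C. (2021).
Approximating Pandora's box with correlations. arXiv:2108.12976.

\bibitem[Choi(2026)]{choi}
Choi, M. (2026).
Understanding Pandora's rule: Why it works and when it works. arXiv:2612.02097.

\bibitem[Durandard, Vaidya, and Xu(2025)]{dvx}
Durandard, T., Vaidya, U., and Xu, B. (2025).
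Robust contracting for sequential search. arXiv:2504.17948.

\bibitem[Ezra et~al.(2024)]{ezra}
Ezra, T., Feldman, M., and Schlesinger, M. (2024).
Contract design for sequential actions. arXiv:2403.09545.

\bibitem[Hoefer et~al.(2024)]{hoefer}
Hoefer, M., Schecker, C., and Schewior, K. (2024).
Designing exploration contracts. arXiv:2403.02317.

\bibitem[Kleinberg, Waggoner, and Weyl(2016)]{kww}
Kleinberg, R., Waggoner, B., and Weyl, E.~G. (2016).
Descending price optimally coordinates search. arXiv:1603.07682.

\bibitem[Weitzman(1979)]{weitzman}
Weitzman, M.~L. (1979).
Optimal search for the best alternative. \emph{Econometrica}, 47(3), 641--654.

\end{thebibliography}

\end{document}
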